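\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fZ}{{\mathfrak Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Zet}{{\mathbb Z}}

\title[Deligne-Lusztig duality and germs at infinity]{Deligne-Lusztig duality and germs of functions at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem which expresses homological duality for admissible representations of a reductive $p$-adic group through Deligne-Lusztig duality. The inputs are the Cartan decomposition, the Iwahori factorization and Bernstein's finiteness theorems. The wonderful compactification, sheaves on the building and second adjointness are not used. The argument also applies to finite central extensions.
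\end{abstract}

\maketitle

\section{Introduction}

In this note we simplify the proof of the theorem comparing two dualities for representations of a $p$-adic group.

Let $G$ be a connected reductive $p$-adic group. A smooth $G$-module $V$ gives rise to the Deligne-Lusztig complex (cf. \cite{DL}, \cite{Aub})
$$DL(V):\qquad 0\to V\to \bigoplus_P i_P^Gr_P^G(V)\to\cdots\to i_B^Gr_B^G(V)\to 0 .$$
Its term of degree $i$ is a sum over the standard parabolics $P$ of corank $i$. Here $i_P^Gr_P^G(V)=\Ind_P^G(V_{U_P})$ is the unnormalized induction of the coinvariants of the unipotent radical $U_P$. The differential is the alternating sum of the maps induced by the projections $V_{U_P}\to V_{U_Q}$ for $Q\subset P$. On complexes, $DL$ is defined by passing to the total complex.

We prove the following statement, which is the main theorem of Bernstein, Bezrukavnikov and Kazhdan \cite{BBK}.

\begin{Thm}\label{main}
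Let $H\cong C_c^\infty(G)$ be the Hecke algebra, and let $r$ be the split rank of the center of $G$. Let $M$ be a complex of smooth $G$-modules with admissible cohomology, and let $\check M$ be its contragredient. Then in the derived category there is a canonical isomorphism
$$DL(\check M)\cong \RHom_H(M,H)[r].$$
\end{Thm}

The isomorphism is functorial in $M$. We fix a Haar measure throughout. The only other choice involved is an orientation of a lattice of rank $r$, which affects the sign (Remark \ref{orient}).

The proof occupies section \ref{proof}; here is its outline. Let $E$ be the algebra, under pointwise multiplication, of functions on $G$ which are bi-invariant under some open subgroup. As a bimodule $E$ represents the contragredient, so $DL(E)$ represents the left hand side of the theorem. Let $I_P\subset E$ be the ideal of functions vanishing at every $g$ which contracts $U_P$ strongly enough. Replacing each $E_{U_P}$ in $DL(E)$ by its quotient $E/I_P$, we get a complex $R$. The theorem then rests on two observations.

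First, $R$ is a complex of $E$-modules, and its localization at a maximal ideal is the augmented cochain complex of a simplex. It follows that $R$ resolves $H$ when the center is compact. Second, for a suitable Hecke operator $T$ all power series in $T$ converge pointwise on functions from $I_P$. Since $T$ is integral over the Bernstein center, all $\Ext$ groups from an irreducible module to the kernel of $DL(E)\to R$ vanish. The second observation also accounts for the shift by $r$.

Versions of Theorem \ref{main} were first obtained by Schneider and Stuhler \cite{SS} and by Bezrukavnikov \cite{Bez}, using sheaves on the Borel-Serre compactification of the building. The simplest earlier proof known to us is that of \cite{BBK}. The recent extension to disconnected groups \cite{CK} is deduced from it.

We owe the general plan to \cite{BBK}: resolve $H$ by germs at infinity, and kill the error terms by a geometric series. In that paper the germs live on the wonderful compactification. They are transported to normal bundles of its strata (to quasi-normal cones if $G$ is not adjoint) by the specialization theory of \cite{BK}, and one proves that the transport is independent of choices and compatible with the differentials. The resulting complex is then related to $DL$ by second adjointness. All these steps disappear here, because the definition of $I_P$ makes $R$ a quotient of $DL(E)$ itself. The representation theory we quote is confined to the finiteness statements of \cite{cen}, recalled in Theorem \ref{Bern}.

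Some other ingredients have known sources. Germs along a filter on $G$ are compared with Jacquet modules in \cite{Bez}. The description of a Jacquet module by inverting $T$, which we reprove, is due to Jacquet, Casselman and Bernstein (see \cite{Cas}, \cite{Ber}). Passing to a limit in the Cartan decomposition, as in Lemma \ref{points}, is familiar from the Howe-Moore theorem \cite{HM}. The maximal ideals of $E$ form the Roelcke compactification of $G$ (see \cite[\S 4]{Us}), although we need no facts about that space.

In section \ref{covers} we note that the proof works for covering groups, a case asked for in \cite[Remark 1.5]{FP}.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Notation and standard facts}\label{nota}
Let $G$ be the group of points of a connected reductive group over a non-Archimedean local field, and let $Z$ be its center. The coefficient field $k$ is algebraically closed of characteristic zero, and all $G$-modules are smooth. The letters $K$, $J$ denote open compact subgroups of $G$. We write $e_C$ for averaging over a compact subgroup $C$, and $H(G,K)=e_KHe_K$.

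Fix a minimal parabolic and a maximal split torus in it, with set of simple roots $\Delta$. For $S\subset\Delta$ let $P_S=L_SU_S$ be the standard parabolic whose Levi has simple roots $\Delta\setminus S$, and let $U_S^-$ be opposite to $U_S$. Thus $P_\emptyset=G$. For $\alpha\in\Delta$ choose $a_\alpha$ in the torus with $|\alpha(a_\alpha)|<1$ and $\beta(a_\alpha)=1$ for the other simple roots $\beta$. We use the following structure theory (see \cite[\S 1]{Cas}, \cite[Ch.~V]{Ren}).

\begin{itemize}
\item[(G1)] For parabolics $P$, $Q$ we have $U_Q\subset U_P$ if and only if $Q\supset P$.

\item[(G2)] (Cartan decomposition.) There is a compact set $D\subset G$ such that every $g\in G$ has the form $c\, z\prod_{\alpha\in\Delta}a_\alpha^{n_\alpha}\, d$ with $c,d\in D$, $z\in Z$, $n_\alpha\geq0$.

\item[(G3)] The elements $a=\prod_{\alpha\in S}a_\alpha^{n_\alpha}$, $n_\alpha\geq 0$, centralize $L_S$. As all $n_\alpha\to\infty$, we have $aua^{-1}\to1$ for $u\in U_S$ and $a^{-1}ua\to 1$ for $u\in U_S^-$, uniformly on compact sets.

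\item[(G4)] (Iwahori factorization.) Given $S$, there are arbitrarily small $K$ with $K=K^+K^0K^-$, the factors being the intersections of $K$ with $U_S$, $L_S$, $U_S^-$, such that $aK^+a^{-1}\subset K^+$ and $a^{-1}K^-a\subset K^-$ for all $a$ as in (G3). We call such $K$ \emph{adapted} to $S$.

\item[(G5)] Let $G^0$ be the common kernel of the unramified characters. Then $G/G^0$ is a lattice of rank $r$, and $Z\to G/G^0$ has compact kernel and finite cokernel.
\end{itemize}

The Bernstein center $\fZ$ is the endomorphism ring of the identity functor on $G$-modules. Equivalently, it consists of the conjugation invariant distributions $\zeta$ such that every $\zeta*e_K$ has compact support.

\begin{Thm}[{Bernstein \cite[\S\S 2,\,3]{cen}}]\label{Bern}
a) The category of $G$-modules is a product of subcategories (blocks), in each of which admissible modules have finite length.

b) A submodule of a finitely generated $G$-module is finitely generated.

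c) Each $H(G,K)$ is a finitely generated $\fZ$-module.\footnote{In \cite{cen} the field is $\mathbb C$. The three statements follow from the fact, proved there, that for arbitrarily small $K$ the ideal $He_KH$ is a direct factor of $H$ and $H(G,K)$ is finite over a finitely generated central subalgebra. As $H$ is defined over $\mathbb Q$, this fact does not depend on the field of characteristic zero.}
\end{Thm}

A \emph{bimodule} is a smooth $G\times G$-module. The action on functions on $G$ is $((x,y)f)(g)=f(x^{-1}gy)$. We form $\Hom$ and $\Ext$ using the first (left) action. Invariants $X^K$, coinvariants, induction, $DL$ and Hecke operators refer to the second (right) action. In particular, $(yf)(g)=f(gy)$.

We write $\RHom(M,X)$ for the derived functor of $\bigcup_K\Hom_G(M,X^K)$, computed with a projective resolution of $M$. The $K$-invariants in its cohomology are the groups $\Ext^i_G(M,X^K)$. Thus, as usual, we keep only the smooth vectors in $\Hom$; for finitely generated modules all vectors are smooth. As in \cite{BBK}, complexes are bounded.\footnote{The unbounded case follows. The morphism \eqref{theta} below is still defined, and both sides have finite amplitude because the category has finite homological dimension \cite[Theorem 29]{Ber}.}

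\subsection{The complex of germs}
Let $E$ be the union over $K$ of the algebras of all functions $K\backslash G/K\to k$. It is a commutative unital algebra and a bimodule. Let $E_c\subset E$ be the ideal of functions whose support is compact modulo $Z$.

For a compact set $C\subset G$ put $\Omega(C,J)=\{g\in G\mid gCg^{-1}\subset J\}$. For a parabolic $P$ define the ideal
$$I_P=\{f\in E\mid f\text{ vanishes on }\Omega(C,J)\text{ for some }J\text{ and some compact }C\subset U_P\}.$$
Since $x\,\Omega(C,J)\,y^{-1}=\Omega(yCy^{-1},xJx^{-1})$, this ideal is stable under the left action, and $yI_P=I_{yPy^{-1}}$. Clearly $I_G=0$, and $I_P\subset I_Q$ for $Q\subset P$.

If $P\ne G$, then $E_c\subset I_P$. Indeed, the conjugates of an element $u\neq 1$ of $U_P$ by the support of $f\in E_c$ form a compact set, which misses some $J$.

The group $U_P$ acts trivially on $E/I_P$. Indeed, if $f$ is left $J$-invariant and $u\in U_P$, then $f(gu)=f(gug^{-1}\cdot g)=f(g)$ for $g\in\Omega(\{u\},J)$. As $U_P$-coinvariants are exact, we get an exact sequence
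\begin{equation}\label{ses}
0\to (I_P)_{U_P}\to E_{U_P}\to E/I_P\to0 .
\end{equation}
Hence $DL(E)$ has a quotient complex of bimodules $R$ with terms
$$R^i=\bigoplus_{|S|=i}R_S,\qquad R_S=\Ind_{P_S}^G(E/I_{P_S}).$$
Here $R_\emptyset=E$, and the maps $R_S\to R_{S'}$ for $S\subset S'$ are homomorphisms of unital algebras. So $R$ is also a complex of $E$-modules.

\subsection{The resolution}

\begin{Lem}\label{points}
For every maximal ideal $\fm\subset E$ there is a parabolic $P$ such that for all parabolics $Q$
$$I_Q\subset\fm\iff Q\supset P.$$
If $P=G$, then $E_c\not\subset\fm$.
\end{Lem}

\begin{proof}
Finitely many elements of $E$ without a common zero generate the unit ideal. So the zero sets of the elements of $\fm$ belong to an ultrafilter on the set $G$. Limits and the words ``almost all'' will refer to this ultrafilter. By maximality, $\fm$ consists of all $f\in E$ which vanish at almost all $g$.

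Decompose each $g$ as in (G2). The factors $c(g)$, $d(g)$ converge, and each $n_\alpha(g)$ either tends to infinity or is constant for almost all $g$. Let $S$ be the set of $\alpha$ of the first kind, and put $a(g)=z(g)\prod_{\alpha\in S}a_\alpha^{n_\alpha(g)}$. Absorbing the constant factors into $d(g)$ and taking limits, we find $c,d\in G$ such that each $f\in E$ satisfies $f(g)=f(c\,a(g)\,d)$ for almost all $g$. The statement of the lemma is invariant under $G\times G$, so after translating $\fm$ we may assume that
$$\fm=\{f\in E\mid f(a(g))=0\text{ for almost all }g\}.$$

We claim that $P=P_S$ works. If $Q\supset P_S$, then $U_Q\subset U_S$. By (G3), each $\Omega(C,J)$ with $C\subset U_Q$ contains $a(g)$ for almost all $g$. Hence $I_Q\subset\fm$.

Conversely, suppose that $I_Q\subset \fm$, and let $u\in U_Q$. Take $K$ adapted to $S$, and let $f\in E$ be an injective function on the countable set $K\backslash G/K$. Since $uf-f\in I_Q\subset\fm$, some $a=a(g)$ satisfies $au\in KaK$. By (G4),
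$$u\in (a^{-1}K^+a)\,K^0\,(a^{-1}K^-a)\,K\subset U_SK.$$
As $K$ is arbitrarily small and $U_S$ is closed, $u\in U_S$. Thus $Q\supset P_S$ by (G1).

Finally, if $S=\emptyset$, then $a(g)\in Z$, so the characteristic function of $KZ$ lies in $E_c$ but not in $\fm$.
\end{proof}

\begin{Prop}\label{resol}
The sequence $0\to E_c\to R^0\to R^1\to\cdots$ is exact.
\end{Prop}

\begin{proof}
It is enough to check this after localizing at each maximal ideal $\fm$ of $E$. An element $f\in\fm$ is killed by the characteristic function of its zero set, which is not in $\fm$. So localization at $\fm$ is the tensor product with the field $\kappa=E/\fm$.

Let $\cP_S\cong P_S\backslash G$ be the profinite space of conjugates of $P_S$. Identify $\Ind_{P_S}^G(E)$ with the algebra $C^\infty(\cP_S)\otimes E$ of locally constant maps $\cP_S\to E$, by sending $\varphi$ to the map $y^{-1}P_Sy\mapsto y^{-1}\varphi(y)$. Then $\Ind_{P_S}^G(I_{P_S})$ becomes an ideal whose set of values at $Q\in\cP_S$ is $I_Q$. Its image in $C^\infty(\cP_S)\otimes\kappa$ is an ideal with zero set
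$$Y_S=\{Q\in\cP_S\mid I_Q\subset\fm\}.$$
An ideal of $C^\infty(\cP_S)\otimes\kappa$ contains all functions vanishing on its zero set. Therefore $R_S\otimes_E\kappa=C^\infty(Y_S)\otimes\kappa$.

Let $P\in\cP_{S_0}$ be given by Lemma \ref{points}. Then $Y_S$ is a point if $S\subset S_0$, and is empty otherwise. So $R\otimes_E\kappa$ is the augmented cochain complex of the simplex with vertex set $S_0$. If $S_0\neq\emptyset$, this complex is acyclic, and $E_c\subset I_P\subset\fm$ localizes to zero. If $S_0=\emptyset$, the complex is $\kappa$ in degree zero, and $E_c\not\subset\fm$ localizes to $\kappa$.
\end{proof}

\subsection{Vanishing of Ext groups}
Call a $G$-module $X$ \emph{negligible} if $\Ext^i_G(M,X)=0$ for all $i$ and all irreducible admissible $M$. Call a bimodule $X$ negligible if every $X^K$ is.

\begin{Lem}\label{series}
Let $V\subset E^K$ be a submodule for the left action, and let $T\in H(G,K)$. Suppose that for every $f\in V$ and all $c_n\in k$ the series $\sum_{n\geq0}c_nT^nf$ has finitely many nonzero terms at each point of $G$, and that its sum lies in $V$. Then $V[T^{-1}]=V\otimes_{k[T]}k[T,T^{-1}]$ is negligible.
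\end{Lem}

\begin{proof}
The value $(Tf)(g)$ is a finite linear combination of values of $f$, so $T$ commutes with the sums in question. If $p$ is a polynomial with $p(0)\ne0$, the Taylor series of $1/p$ therefore inverts $p(T)$ on $V$. Hence every nonzero polynomial in $T$ is invertible on $V[T^{-1}]$, and so on $\Ext^i_G(M,V[T^{-1}])$.

By Theorem \ref{Bern}(c), $T$ is integral over $\fZ$. The left and right actions of $\fZ$ on $E$ differ by the involution $g\mapsto g^{-1}$, since the distributions in $\fZ$ are conjugation invariant. Thus on $V[T^{-1}]$ the operator $T$ satisfies a monic equation with coefficients in $\fZ$ acting on the left. The action of $\fZ$ on $\Ext^i_G(M,V[T^{-1}])$ can be computed in either argument, so for irreducible admissible $M$ it is by scalars. This group is therefore killed by a nonzero polynomial in $T$, and must vanish.
\end{proof}

\begin{Prop}\label{kernel}
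The terms of the kernel of $DL(E)\to R$ are negligible.
\end{Prop}

\begin{proof}
Let $P=P_S$ and $W=(I_P)_{U_S}$. By \eqref{ses} we must show that $\Ind_P^G(W)$ is negligible. Its $J$-invariants are a finite sum of modules $W^{P\cap yJy^{-1}}$, each of which is a direct summand of $W^{K^0}$ for a small $K$ adapted to $S$. So it suffices to treat $W^{K^0}$.

Put $a=\prod_{\alpha\in S}a_\alpha$, $T=e_Kae_K$ and $V=I_P\cap E^K$. The groups $C_n=a^{-n}K^+a^n$, $n\geq0$, increase, and every compact subset of $U_S$ lies in one of them. On vectors fixed by $K^0K^-$ we have $e_K=e_{K^+}$. So (G4) gives, by induction on $n$,
\begin{equation}\label{Tn}
T^nf=e_{K^+}a^nf=a^ne_{C_n}f\qquad\text{for } f\in E^K.
\end{equation}
In particular $T$ preserves $V$, and the projection $V\to W^{K^0}$ takes $T$ to the invertible operator $a$.

The induced map $V[T^{-1}]\to W^{K^0}$ is an isomorphism. Indeed, if $f\in V$ maps to zero, then $e_{C_n}f=0$ for large $n$, so $T^nf=0$. For surjectivity, lift $w\in W^{K^0}$ to a $K^0$-invariant $f\in I_P$. For large $n$ the function $a^nf$ is also $K^-$-invariant, by (G3). Then $e_{K^+}a^nf$ lies in $V$ and maps to $a^nw$.

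It remains to check the hypothesis of Lemma \ref{series}. A function $f\in V$ vanishes on some $\Omega=\Omega(C_m,J)$, and by \eqref{Tn}
$$(T^nf)(g)=\int_{K^+}f(gua^n)\,du .$$
For $u\in K^+$ the group $ua^nC_ma^{-n}u^{-1}$ is contained in $C_m$, and it shrinks to $1$ uniformly in $u$ as $n\to\infty$. The first fact gives $\Omega K^+a^n\subset\Omega$, so every $T^nf$ vanishes on $\Omega$. The second shows that for fixed $g\in G$ and large $n$ we have $gK^+a^n\subset \Omega$, so $(T^nf)(g)=0$. Thus $\sum c_nT^nf$ is finite at each point and vanishes on $\Omega$. It is right $K$-invariant, and left invariant under the left stabilizer of $f$. Hence it lies in $V$.
\end{proof}

The next step is needed only if $Z$ is not compact; otherwise $E_c=H$.

\begin{Prop}\label{center}
In the derived category of bimodules there is a morphism $\delta:E_c\to H[r]$ such that $\RHom(M,\delta)$ is an isomorphism for all irreducible admissible $M$.
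\end{Prop}

\begin{proof}
Let $\nu_1,\dots,\nu_r:G\to\Zet$ be coordinates on $G/G^0$. Let $E_j\subset E_c$ consist of the functions on whose support $\nu_1,\dots,\nu_j$ are bounded. Then $E_0=E_c$, and $E_r=H$ by (G5). Let $E_j^\pm\subset E_{j-1}$ consist of the functions on whose support $\pm\nu_j$ is bounded below. We have exact sequences of bimodules
$$0\to E_j\xrightarrow{f\mapsto(f,-f)} E_j^+\oplus E_j^-\xrightarrow{\ \text{sum}\ } E_{j-1}\to0.$$
Define $\delta$ as the composition of the connecting morphisms $E_{j-1}\to E_j[1]$.

It suffices to show that $E_j^\pm$ is negligible. Choose $z\in Z$ with $\nu_i(z)=0$ for $i<j$ and $\pm\nu_j(z)<0$. Right translation by $z^n$ preserves the support of a function modulo $Z$ and the bounds on $\nu_i$ for $i<j$. It raises the lower bound on $\pm\nu_j$ by at least $n$. So Lemma \ref{series} applies to $V=(E_j^\pm)^K$ and the invertible operator $T=ze_K$.
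\end{proof}

\begin{Rem}\label{orient}
The morphism $\delta$ depends on the $\nu_j$ only through the orientation of $G/G^0$ which they define. Indeed, adding $\nu_i$ to $\nu_j$ for $i<j$ changes none of the exact sequences. Replacing $\nu_j$ by $-\nu_j$ changes the sign of $\delta$. So does exchanging $\nu_j$ and $\nu_{j+1}$, because the connecting morphisms of a $3\times3$ diagram anticommute. These operations generate $GL_r(\Zet)$.
\end{Rem}

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{main}]
Frobenius reciprocity gives $\Hom_G(N,E^K)=\check N^K$ for every $G$-module $N$. Hence $\RHom(M,E)=\check M$. For any complex $M$ let $\theta_M$ be the composition
\begin{equation}\label{theta}
\begin{split}
DL(\check M)=DL(\RHom(M,E))&\to\RHom(M,DL(E))\to\RHom(M,R)\\
&\cong\RHom(M,E_c)\xrightarrow{\ \delta\ }\RHom(M,H)[r].
\end{split}
\end{equation}
The isomorphism comes from Proposition \ref{resol}. The first arrow comes from the maps $N\otimes DL(\check N)\to DL(E)$, obtained by applying $DL$ to the matrix coefficient maps $N\otimes\check N\to E$, where $N$ runs over the terms of a projective resolution of $M$. Thus $\theta$ is a morphism of triangulated functors.

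Let $M$ be an irreducible admissible module. By Theorem \ref{Bern}(b) it has a resolution by finite sums of the projective modules $He_J$. Taking $\Hom$ from $He_J$ means taking left $J$-invariants, and this commutes with $DL$. So the first arrow in \eqref{theta} is an isomorphism. The other two arrows are isomorphisms by Propositions \ref{kernel} and \ref{center}. It follows that $\theta_M$ is an isomorphism for every admissible module of finite length.

By Theorem \ref{Bern}(a), any admissible module $M$ is the direct sum of its block components $M_s$, which have finite length. For each $K$ the finitely generated module $H^K=He_K$ lies in finitely many blocks. So $M_s^K$ and $\Ext^*_G(M_s,H^K)$ vanish for all but finitely many $s$. Hence $\check M=\bigoplus\check M_s$ and $\RHom(M,H)=\bigoplus\RHom(M_s,H)$. Since $DL$ commutes with direct sums, $\theta_M=\bigoplus\theta_{M_s}$ is an isomorphism.

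The case of a complex with admissible cohomology follows by induction on the number of nonzero cohomology modules.
\end{proof}

\section{A generalization}\label{covers}

Let $k=\mathbb C$, and let $\widetilde G\to G$ be a topological central extension by a finite group of order $n$. Parabolic and Levi subgroups of $\widetilde G$ are the preimages of those of $G$. The groups $U_P$ have canonical continuous liftings to $\widetilde G$, compatible with conjugation and with inclusions \cite[Appendix I]{MW}. So $DL$ is defined for $\widetilde G$. Theorem \ref{Bern} also holds for $\widetilde G$; see \cite[Theorem 1.1]{FP} and the description of the center of a block in that paper. As noted there, $\widetilde G$ has no evident wonderful compactification, which obstructs the method of \cite{BBK}.

\begin{Thm}
Theorem \ref{main} holds for $\widetilde G$, with $H=C_c^\infty(\widetilde G)$ and the same $r$.
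\end{Thm}

\begin{proof}
The argument of section \ref{proof} applies without change once (G1)--(G5) are checked for $\widetilde G$.

If an element of $G$ centralizes a subgroup, then the $n$-th power of any lift of it centralizes the preimage of that subgroup. In particular the center of $\widetilde G$ has cocompact image in $Z$. Replace $Z$ by the center of $\widetilde G$, replace $G^0$ by its preimage, and replace $a_\alpha$ by the $n$-th power of a lift. Then (G1), (G2), (G3) and (G5) follow from the same statements for $G$, after enlarging $D$.

For (G4), choose a continuous splitting of the extension over an open compact subgroup. Since the kernel is finite, near $1$ this splitting agrees with the liftings of $U_S$ and $U_S^-$. It therefore takes every sufficiently small subgroup adapted to $S$ to a subgroup adapted to $S$.
\end{proof}

\end{document}
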